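\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ass}{Ass}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\dst}{\overline{\operatorname{dstab}}}
\newcommand{\asta}{\overline{\operatorname{astab}}}
\newcommand{\Nset}{\mathbb N}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Rset}{\mathbb R}
\newcommand{\Pset}{\mathbb P}
\newcommand{\mfr}{\mathfrak m}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\Rbar}{\overline{\mathcal R}}

\begin{document}

\title[Sharp bounds for the stability of depth]{Sharp Bounds for the Stability of Depth of Integral Closures of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
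For a monomial ideal $I\subset R=k[x_1,\ldots,x_r]$ with maximal generating degree $d$ and analytic spread $\ell\geqslant2$, we prove that $\depth R/\overline{I^n}=r-\ell$ for all $n\geqslant d^{\ell-2}$. This bound is asymptotically optimal as $d\to\infty$, including its constant. It comes from an effective Burch inequality for arbitrary homogeneous ideals, where the threshold $d^{\ell-2}$ is exactly optimal. A second bound shows that, for fixed $d\geqslant 2$, the worst case for monomial ideals grows like $(d-1)^\ell$ up to a polynomial factor. The natural candidate for the exact maximum is false: we disprove Johnson's suggested bound for inverses of monomial Cremona maps.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $R=k[x_1,\ldots,x_r]$, where $k$ is any field. For a nonzero proper homogeneous ideal $I$, write $d=d(I)$ for its maximal generating degree and $\ell=\ell(I)$ for its analytic spread. Burch \cite{Bu} proved that $\depth R/I^n\leqslant r-\ell$ for some $n$, and Brodmann \cite{Br} showed that this holds for all large $n$. The depth and the associated primes of $R/\overline{I^n}$ are eventually constant. The least positive integers from which they are constant are denoted by $\dst(I)$ and $\asta(I)$.

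For monomial ideals with $r\geqslant3$, Hoa and Trung \cite[Theorem 2.3]{HT} proved that the stable depth is $r-\ell$ and that
\[
\dst(I)\leqslant r(r^2-1)r^{r/2}(r-1)^r\,d^{(r-2)(r+1)}.
\]
They also obtained $\asta(I)\leqslant \ell(\ell-1)d^{\ell-2}$ for $\ell\geqslant3$. Examples of Trung \cite{T1} show that neither index has a bound of order less than $d^{r-2}$. As far as we know, the gap between the exponents $r-2$ and $(r-2)(r+1)$ has remained open; see the survey \cite{Ho}. Sharp bounds are known for edge ideals \cite{MT}. Recently Wang, Lu and Wang \cite{WLW} showed that, for monomial $I$, the depth of $R/\overline{I^n}$ stays at its minimum once it gets there, and Trung \cite{T2} gave a bound of order $d^{r-1}$ for the associated primes of ordinary powers.

Our main result, Theorem \ref{Main}, closes the gap. For a monomial ideal with $\ell\geqslant3$ and $d\geqslant2$ it gives
\[
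\dst(I)\leqslant\min\bigl\{d^{\ell-2},\ \ell(\ell-1)\,d\,(d-1)^{\ell-3}\bigr\}.
\]
Monomial ideals with $\dst(I)\geqslant 1+(d-1)+\cdots+(d-1)^{\ell-2}$ exist for all such $\ell$ and $d$. Hence the first term is asymptotically exact for fixed $\ell$, and the second has the correct exponential rate for fixed $d$ (Theorem \ref{MonSharp}).

The first term does not depend on monomial methods. For every homogeneous ideal with $\ell\geqslant2$, both $R/I^n$ and $R/\overline{I^n}$ have depth at most $r-\ell$ when $n\geqslant d^{\ell-2}$, and $\asta(I)\leqslant d^{\ell-2}$ (Theorem \ref{AssTh}). For integral closures these thresholds are attained for all $r$, $\ell$ and $d$ (Theorem \ref{HomSharp}).

The lower bounds come from Cremona maps: for the base ideal of such a map, $\dst(I)$ is the degree of the inverse. One might therefore expect the sum above to be the exact maximum for monomial ideals. This would imply the bound for inverses of monomial Cremona maps suggested by Johnson \cite{J} (see also \cite{DL}), which Fassarella and Medeiros \cite{FM} proved in $\Pset^3$. Theorem \ref{Counter} shows that it fails in $\Pset^4$ for infinitely many $d$. We do not determine the exact maximum for monomial ideals when $\ell\geqslant4$.

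Section \ref{Ass} contains the effective Burch inequality and its consequence for associated primes. Section \ref{Depth} proves the main theorem and applies it to the Cohen-Macaulay property. The examples are in Section \ref{Sharp}.

\section{Stability of associated primes}\label{Ass}

Put $\mfr=(x_1,\ldots,x_r)$. For an ideal $I$, the ring $\Rbar=\bigoplus_{n\geqslant0}\overline{I^n}t^n$ is the normalization of the Rees algebra $R[It]$. If $I\subseteq\mfr$, then $\ell(I_\mfr)=\dim R[It]/\mfr R[It]$, and this is $\ell(I)$ when $I$ is homogeneous.

We begin with a homogeneous version of Perron's theorem on algebraic dependence \cite{P}.

\begin{lem}\label{Perron}
Let $K$ be a field, $m\geqslant0$ and $d\geqslant1$. If $g_0,\ldots,g_{m+1}\in K[y_1,\ldots,y_m]$ have degree at most $d$, then $H(g_0,\ldots,g_{m+1})=0$ for some nonzero form $H\in K[T_0,\ldots,T_{m+1}]$ of degree $d^m$.
\end{lem}

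\begin{proof}
On forms of a fixed degree, the linear map $H\mapsto H(g)$ fails to be injective exactly when certain minors vanish. These minors are polynomials in the coefficients of the $g_j$. So we may enlarge $K$ and assume that these coefficients are independent indeterminates.

Let $\mathfrak P$ be the kernel of the map $K[T]\to K[y][t]$ with $T_j\mapsto g_jt$. It is a homogeneous prime ideal. Specializing $g_0,\ldots,g_m$ to $1,y_1,\ldots,y_m$ shows that $\mathfrak P$ contains no nonzero form in $T_0,\ldots,T_m$. Hence $\height\mathfrak P\leqslant1$. On the other hand,
\[
\dim_K(K[T]/\mathfrak P)_n\leqslant\binom{nd+m}{m}\sim \frac{d^mn^m}{m!}.
\]
Thus $\mathfrak P\neq0$, and $\mathfrak P$ is generated by one form, say of degree $e$. The left side is then asymptotic to $en^m/m!$, so $e\leqslant d^m$. Multiply this form by $T_0^{d^m-e}$.
\end{proof}

\begin{lem}\label{Indep}
Let $0\neq I\subseteq\mfr$ and $\ell=\ell(I_\mfr)$. Every generating set of $I$ contains elements $f_1,\ldots,f_\ell$ such that $G(f_1,\ldots,f_\ell)\notin\mfr\overline{I^n}$ for all $n\geqslant1$ and all nonzero forms $G\in k[T_1,\ldots,T_\ell]$ of degree $n$.
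\end{lem}

\begin{proof}
Take a prime $\mathfrak P\supseteq\mfr R[It]$ with $\dim R[It]/\mathfrak P=\ell$. This quotient is generated over $k$ by the classes of $ft$, where $f$ runs over the generating set. Choose $f_1t,\ldots,f_\ell t$ whose classes are algebraically independent, and a prime $\mathfrak Q$ of $\Rbar$ lying over $\mathfrak P$. If $G(f)\in\mfr\overline{I^n}$, then $G(ft)\in\mathfrak Q\cap R[It]=\mathfrak P$, a contradiction.
\end{proof}

The next theorem is the effective form of Burch's inequality. It is stated for all primes and without homogeneity, because we shall need to localize.

\begin{thm}\label{Burch}
Let $I\neq0$ be an ideal of $R$ generated by polynomials of degree at most $d$. Let $\pfr\supseteq I$ be a prime ideal and $\ell=\ell(I_\pfr)$. If $n\geqslant\max\{1,d^{\ell-2}\}$ and $L$ is an ideal with $I^n\subseteq L\subseteq\overline{I^n}$, then
\[
\depth (R/L)_\pfr\leqslant\height\pfr-\ell.
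\]
\end{thm}

\begin{proof}
We first reduce to the case where $k$ is algebraically closed and $\pfr=\mfr$. Let $h=\height\pfr$. After renumbering, $x_{h+1},\ldots,x_r$ give a transcendence basis of the residue field of $\pfr$. Then $R_\pfr$ is the localization of $E[x_1,\ldots,x_h]$ at a maximal ideal, where $E=k(x_{h+1},\ldots,x_r)$. Let $\overline E$ be an algebraic closure of $E$, and let $\mathfrak n$ be a maximal ideal of $R'=\overline E[x_1,\ldots,x_h]$ lying over that maximal ideal.

The map $R_\pfr\to R'_{\mathfrak n}$ is flat and local with zero-dimensional closed fiber, so it preserves depth \cite[Proposition 1.2.16]{BH}. It changes the fiber ring of $I$ only by a field extension, so it preserves $\ell$. The inclusions for $L$ and the bound on degrees persist in $R'$. A translation moves $\mathfrak n$ to the origin without raising degrees. This completes the reduction.

If $\ell=1$, the assertion holds because $L\neq0$. Let $\ell\geqslant2$, and suppose that $\depth(R/L)_\mfr\geqslant r-\ell+1$. As $k$ is infinite, there is a regular sequence on $(R/L)_\mfr$ consisting of $r-\ell+1$ linear forms. These are linearly independent, so we may assume that they are $x_\ell,\ldots,x_r$. Put $\mathfrak q=(x_\ell,\ldots,x_r)$. Then $\Tor_1^R(R/\mathfrak q,R/L)_\mfr=0$, that is,
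\begin{equation}\label{ETor}
(\mathfrak q\cap L)_\mfr=(\mathfrak qL)_\mfr.
\end{equation}

Choose $f_1,\ldots,f_\ell$ of degree at most $d$ as in Lemma \ref{Indep}, and let $f_j'$ be obtained from $f_j$ by setting $x_\ell=\cdots=x_r=0$. Regard the $f'_j$ as $\ell$ polynomials in the $\ell-2$ variables $x_2,\ldots,x_{\ell-1}$ over the field $k(x_1)$. Since $n\geqslant d^{\ell-2}$, Lemma \ref{Perron} gives a nonzero form $H\in k(x_1)[T_1,\ldots,T_\ell]$ of degree $n$ with $H(f')=0$. After clearing denominators and dividing by a power of $x_1$, we can write
\[
H=G+x_1H_1,\qquad 0\neq G\in k[T],\quad H_1\in k[x_1][T],
\]
with $G$ and $H_1$ homogeneous of degree $n$ in $T$.

Now $H(f)\in\mathfrak q\cap I^n\subseteq\mathfrak q\cap L$. By (\ref{ETor}), the element $G(f)=H(f)-x_1H_1(f)$ of $L$ lies in $(\mfr L)_\mfr$. Localization at $\mfr$ does not change $L/\mfr L$. Hence $G(f)\in\mfr L\subseteq\mfr\overline{I^n}$, which contradicts Lemma \ref{Indep}.
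\end{proof}

From now on $I$ is a nonzero proper homogeneous ideal, $d=d(I)$, $\ell=\ell(I)$ and
\[
\nu_0(I):=\max\{1,d^{\ell-2}\}.
\]

\begin{thm}\label{AssTh}
Let $n\geqslant\nu_0(I)$. Then:
\begin{enumerate}
\item $\depth R/I^n\leqslant r-\ell$ and $\depth R/\overline{I^n}\leqslant r-\ell$.
\item $\ass R/\overline{I^n}=\{\pfr\supseteq I\mid \ell(I_\pfr)=\height\pfr\}$. In particular, $\asta(I)\leqslant\nu_0(I)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Theorem \ref{Burch} with $\pfr=\mfr$.

For (2) we use the theorem of Ratliff and McAdam: a prime $\pfr\supseteq I$ is associated to $R/\overline{I^m}$ for some $m$ if and only if $\ell(I_\pfr)=\height\pfr$ \cite[Propositions 3.4 and 4.1]{Mc}. This gives one inclusion. It also shows that every $\pfr$ in the set on the right is homogeneous, so $\pfr\subseteq\mfr$. The fiber dimension of $\operatorname{Proj}R[It]\to\operatorname{Spec}R$ is upper semicontinuous, whence $\ell(I_\pfr)\leqslant\ell$. Theorem \ref{Burch} now gives $\depth(R/\overline{I^n})_\pfr=0$.
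\end{proof}

\section{Stability of depth}\label{Depth}

Recall that $\depth R/L=\depth L-1$ for a nonzero proper homogeneous ideal $L$. The following lower bound is known; compare \cite[Proposition 3.3]{EH} and \cite[Lemma 1.5]{HT}.

\begin{lem}\label{Lower}
If $\Rbar$ is Cohen-Macaulay, in particular if $I$ is a monomial ideal, then $\depth R/\overline{I^n}\geqslant r-\ell$ for all $n\geqslant1$.
\end{lem}

\begin{proof}
For a monomial ideal, $\Rbar$ is a normal affine semigroup ring, so it is Cohen-Macaulay by Hochster's theorem \cite[Theorem 6.3.5]{BH}. In general $\Rbar$ is an affine domain of dimension $r+1$, finite over $R[It]$. So $\mfr\Rbar$ has height $r+1-\ell$, and this is also its grade. Therefore $\bigoplus_nH^i_\mfr(\overline{I^n})=H^i_\mfr(\Rbar)=0$ for $i\leqslant r-\ell$.
\end{proof}

Combining this with Theorem \ref{AssTh}(1), we obtain:

\begin{cor}\label{HomDepth}
If $\ell=r$ or $\Rbar$ is Cohen-Macaulay, then $\depth R/\overline{I^n}=r-\ell$ for all $n\geqslant\nu_0(I)$.
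\end{cor}

For monomial ideals, the base $d$ can be lowered to $d-1$ at the cost of a polynomial factor. This rests on an estimate for determinants, similar in spirit to those in \cite{DEHS, FFP}. Fix $d\geqslant2$, and let $B$ be a square matrix over $\Nset$ with column sums at most $d$. For a set $C$ of columns, let $\rho(C)$ be the set of rows in which some column of $C$ has a nonzero entry. Call $C$ {\it closed} if $C\neq\emptyset$, every column in $C$ has sum $d$, and $|\rho(C)|\leqslant|C|$.

\begin{lem}\label{Det}
Let $B$ be such a matrix, of size $m\times m$.
\begin{enumerate}
\item If $B$ has no closed set, then $|\det B|\leqslant(d-1)^m$.
\item If some row belongs to $\rho(C)$ for every closed set $C$, then $|\det B|\leqslant d(d-1)^{m-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Delete a row and a column of $B$. A closed set of the resulting submatrix is closed in $B$, because its columns must vanish in the deleted row.

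(1) The case $m=0$ is trivial. For $m\geqslant1$, the set of all columns is not closed, so some column has sum at most $d-1$. Expand along this column and use induction on $m$.

(2) By (1), we may assume that a closed set exists. We may also assume that $\det B\neq0$, so that $|\rho(X)|\geqslant|X|$ for every set $X$ of columns. Let $C$ be a minimal closed set and $C'$ any closed set. Then
\[
1\leqslant|\rho(C)\cap\rho(C')|=|\rho(C)|+|\rho(C')|-|\rho(C\cup C')|\leqslant|C\cap C'|.
\]
Hence $C\cap C'$ is closed, and $C\subseteq C'$. Expand $\det B$ along a column of $C$. The submatrices that occur have no closed set, so (1) applies to them.
\end{proof}

The next lemma replaces the bound $sd^{s-1}$ of \cite[Lemma 1.2]{HT} for the facets of a Newton polyhedron. We write $|v|$ for the sum of the coordinates of $v$.

\begin{lem}\label{Normal}
Let $s,d\geqslant2$, and let $v_1,\ldots,v_s\in\Nset^s$ be linearly independent with $|v_j|\leqslant d$. If $a\in\Nset^s$ has coprime coordinates and $\langle a,v_1\rangle=\cdots=\langle a,v_s\rangle$, then $a_i\leqslant d(d-1)^{s-2}$ for all $i$.
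\end{lem}

\begin{proof}
Let $A=(A_{ij})$ have columns $v_1,\ldots,v_s$. Let $Z$ be a maximal closed set of $A$, or $Z=\emptyset$ if there is none, and put $Y=\rho(Z)$. Since $A$ is nonsingular, $|Y|=|Z|$. Delete the rows in $Y$ and the columns in $Z$. The remaining matrix $A'$ is nonsingular of size $m=s-|Z|$ (with $\det A'=1$ if $m=0$). It has no closed set, by the maximality of $Z$.

For $j\notin Z$ put $p_j=d-\sum_{i\in Y}A_{ij}$. Define $a'\in\Zset^s$ as follows. For $i\in Y$, let $a'_i=\det A'$. For $i\notin Y$, let $a'_i$ be the determinant of $A'$ with row $i$ replaced by $p=(p_j)$. By Cramer's rule, $\langle a',v_j\rangle=d\det A'$ for every $j$. So $a'$ is a nonzero integer multiple of $a$.

Let $i\notin Y$. Subtracting the other rows from $p$ gives $a'_i=\det B_i$, where $B_i$ arises from $A'$ by increasing the entries of row $i$ until column $j$ has sum $p_j\leqslant d$. A closed set of $B_i$ that vanishes in row $i$ would be closed in $A'$. So Lemma \ref{Det} yields
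\[
|a'_i|\leqslant d(d-1)^{m-1}\quad(i\notin Y),\qquad |a'_i|\leqslant(d-1)^m\quad(i\in Y).
\]
If $Z\neq\emptyset$, then $m\leqslant s-1$ and we are done. If $Z=\emptyset$, then $p=(d,\ldots,d)$, so $a'/d$ is an integer vector. Hence $a_i\leqslant(d-1)^{s-1}$.
\end{proof}

Let $I$ be a monomial ideal with Newton polyhedron $P$, the convex hull of the exponents of the monomials in $I$. We use two standard facts. First, the exponents of the monomials in $\overline{I^n}$ are the lattice points of $nP$. Second, $\ell-1$ is the largest dimension of a compact face of $P$; see \cite[Theorem 2.3]{BA} and \cite[Corollary 4.10]{Si}.

We now exhibit a nonzero graded piece of local cohomology. The computation follows the method of Takayama \cite{Ta}. The degree is taken just below a multiple of a barycenter, as in \cite[Lemma 1.3]{HT}.

\begin{lem}\label{Sphere}
Let $I$ be a monomial ideal with $\ell\geqslant3$ and $d\geqslant2$, and put
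\[
c=\min\{\ell-1,\,r-\ell+1\}\,d(d-1)^{\ell-3}.
\]
Then $H^{r-\ell+1}_\mfr(\overline{I^n})\neq0$ for all $n\geqslant\ell c$.
\end{lem}

\begin{proof}
Let $F$ be a compact face of $P$ of dimension $\ell-1$, and let $v_1,\ldots,v_\ell$ be affinely independent vertices of $F$. They are exponents of minimal generators, so $|v_j|\leqslant d$. Put
\[
W=\{a\in\Rset^r\mid\langle a,v_1\rangle=\cdots=\langle a,v_\ell\rangle\},\qquad\Sigma=W\cap\Rset_+^r.
\]

We claim that $\Sigma$ is the inner normal cone $\Sigma_F$ of $P$ at $F$. Indeed, $\Sigma_F\subseteq\Sigma$, and $\Sigma_F$ has dimension $r-\ell+1=\dim W$. It contains a strictly positive vector because $F$ is compact. A point of its boundary in $W$ defines a face strictly containing $F$. That face is not compact, so the point has a zero coordinate. Thus the convex set of strictly positive vectors of $W$ meets $\Sigma_F$ but not its boundary, and so lies in $\Sigma_F$. Taking closures proves the claim.

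The polytope $\Pi=\{a\in\Sigma\mid|a|=1\}$ has dimension $r-\ell$. Its relative boundary is the union of the faces $\Pi_i=\{a\in\Pi\mid a_i=0\}$. The nerve of this cover is
\[
\Gamma=\{G\subseteq\{1,\ldots,r\}\mid\text{some }a\in\Pi\text{ has }a_i=0\text{ for all }i\in G\}.
\]
By the nerve theorem \cite[Theorem 10.6]{Bj}, $\Gamma$ is homotopy equivalent to a sphere of dimension $r-\ell-1$. For $r=\ell$ this means $\Gamma=\{\emptyset\}$.

Choose $\ell-1$ coordinates such that the projections of $v_1,\ldots,v_\ell$ to them remain affinely independent. Let $U$ be the set of the other $r-\ell+1$ coordinates, and let $e_U$ be its indicator vector. No nonzero vector of $W$ vanishes on $U$. Hence $\langle a,e_U\rangle>0$ for all $a\in\Pi$. Set
\[
\alpha=c(v_1+\cdots+v_\ell)+(n-\ell c)v_1-e_U\in\Zset^r.
\]
With $R_G=R[x_i^{-1}\mid i\in G]$, we shall show that
\begin{equation}\label{EGamma}
x^\alpha\in\overline{I^n}R_G\iff G\notin\Gamma.
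\end{equation}
The left side says that $\alpha+\gamma\in nP$ for some $\gamma\in\Nset^r$ supported on $G$.

Let $G\in\Gamma$, and take $a\in\Pi$ vanishing on $G$. For every such $\gamma$ we have $\langle a,\alpha+\gamma\rangle<n\langle a,v_1\rangle$. Since $a\in\Sigma_F$, it follows that $\alpha+\gamma\notin nP$.

Let $G\notin\Gamma$, and put $Q=\conv\{v_1,\ldots,v_\ell\}+\Rset_+^r\subseteq P$. Let $\langle a,x\rangle\geqslant b$ define a facet of $Q$, where $a\in\Nset^r$ has coprime coordinates. It suffices to prove that $\langle a,\alpha+\gamma\rangle\geqslant nb$ once all $\gamma_i$ with $i\in G$ are large. This is clear unless $a$ vanishes on $G$. In that case $a\notin\Sigma$, so
\begin{equation}\label{EGap}
\sum_{j=1}^\ell(\langle a,v_j\rangle-b)\geqslant1.
\end{equation}
Let $S$ be the support of $a$ and $s=|S|$. The facet has dimension $r-1$, so it contains $s$ of the points $v_j$ whose projections to $\Rset^S$ are affinely independent. By (\ref{EGap}), $s\leqslant\ell-1$. If $s=1$, then $a$ is a unit vector. If $s\geqslant2$, these projections are not all zero, so $b>0$ and they are linearly independent. Then Lemma \ref{Normal} applies. In both cases $a_i\leqslant d(d-1)^{\ell-3}$ for all $i$, whence $\langle a,e_U\rangle\leqslant c$. Together with (\ref{EGap}), this gives $\langle a,\alpha\rangle\geqslant nb+c-c=nb$, and (\ref{EGamma}) is proved.

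By (\ref{EGamma}), the degree $\alpha$ part of the \v Cech complex of $\overline{I^n}$ is the cochain complex of the full simplex on $\{1,\ldots,r\}$ relative to $\Gamma$, shifted by one. Therefore
\[
H^{r-\ell+1}_\mfr(\overline{I^n})_\alpha\cong\widetilde H^{r-\ell-1}(\Gamma;k)\cong k.\qedhere
\]
\end{proof}

\begin{thm}\label{Main}
Let $I$ be a nonzero proper monomial ideal. Put $\nu_1(I):=1$ if $\ell\leqslant2$ or $d=1$, and otherwise
\[
\nu_1(I):=\min\bigl\{d^{\ell-2},\ \ell\cdot\min\{\ell-1,\,r-\ell+1\}\cdot d(d-1)^{\ell-3}\bigr\}.
\]
Then $\depth R/\overline{I^n}=r-\ell$ for all $n\geqslant\nu_1(I)$. In particular, $\dst(I)\leqslant\nu_1(I)$.
\end{thm}

\begin{proof}
Lemma \ref{Lower} gives $\depth R/\overline{I^n}\geqslant r-\ell$. The reverse inequality follows from Theorem \ref{AssTh}(1) or from Lemma \ref{Sphere}, according to which of the two bounds is smaller.
\end{proof}

\noindent{\it Remark}. In terms of $r\geqslant3$ and $d$ alone, we get $\dst(I)\leqslant d^{r-2}$. For $d\geqslant3$ we also get $\dst(I)\leqslant rd(d-1)^{r-3}$, because $r-\ell+1\leqslant(d-1)^{r-\ell}$.

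\medskip
These bounds lower the threshold in the Cohen-Macaulay criterion of \cite[Theorem 3.1]{HT}, and extend one of its implications to all homogeneous ideals.

\begin{cor}\label{CM}
\begin{enumerate}
\item If $I$ is homogeneous and $R/I^n$ or $R/\overline{I^n}$ is Cohen-Macaulay for one $n\geqslant\nu_0(I)$, then $\ell(I)=\height I$.
\item If $I$ is monomial and $R/\overline{I^n}$ is Cohen-Macaulay for one $n\geqslant\nu_1(I)$, then $\ell(I)=\height I$ and $R/\overline{I^n}$ is Cohen-Macaulay for all $n\geqslant1$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorems \ref{AssTh}(1) and \ref{Main} give $r-\height I\leqslant r-\ell$, and $\height I\leqslant\ell$ always holds. The last assertion then follows from Lemma \ref{Lower}.
\end{proof}

\section{Sharpness of the bounds}\label{Sharp}

Let $r\geqslant2$, and let $f_1,\ldots,f_r$ be forms of degree $d$. They define a {\it Cremona map} of $\Pset^{r-1}$ if the ratios $f_j/f_1$ generate the field $k(x_2/x_1,\ldots,x_r/x_1)$. The $f_j$ are then algebraically independent. The inverse map is given by coprime forms $g_1,\ldots,g_r\in k[T_1,\ldots,T_r]$ of a common degree $\delta$ with $x_i/x_j=g_i(f)/g_j(f)$. In particular,
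\begin{equation}\label{EDelta}
\delta\geqslant\deg G\quad\text{if }x_i/x_j=G(f)/G'(f)\text{ with coprime forms }G,G'.
\end{equation}

The socle element used below is the inversion factor, whose role in symbolic powers is studied by Costa, Ramos and Simis \cite{CRS}.

\begin{lem}\label{Cremona}
If $f_1,\ldots,f_r$ define a Cremona map and $I=(f_1,\ldots,f_r)$, then $\ell(I)=r$, and $\depth R/\overline{I^n}=0$ if and only if $n\geqslant\delta$. Hence $\dst(I)=\delta\leqslant\asta(I)$.
\end{lem}

\begin{proof}
The fiber ring of $I$ is $k[f]$, so $\ell(I)=r$. Note that $\overline{I^n}\subseteq\mfr^{nd}$.

The relations $x_jg_i(f)=x_ig_j(f)$ give a nonzero form $D$ of degree $\delta d-1$ with $g_i(f)=x_iD$ for all $i$. For $n\geqslant\delta$, the form $Df_1^{n-\delta}$ lies in $\overline{I^n}:\mfr$ and has degree $nd-1$. So it is not in $\overline{I^n}$, and $\depth R/\overline{I^n}=0$.

Conversely, let $D\notin\overline{I^n}$ be a form of degree $e$ with $\mfr D\subseteq\overline{I^n}$. Then $e\geqslant nd-1$. Suppose that $e\geqslant nd$. Let $V\supseteq R$ be a valuation ring of the fraction field of $R$, and choose $i$ with $\mfr V=x_iV$. Dehomogenize, with respect to $x_i$, a homogeneous equation of integral dependence of $x_iD$ over $I^n$. This shows that $D/x_i^e$ is integral over the ideal $(f_1/x_i^d,\ldots,f_r/x_i^d)^n$ of $k[x_1/x_i,\ldots,x_r/x_i]\subseteq V$. Hence $D\in x_i^{e-nd}I^nV\subseteq I^nV$. The valuative criterion gives $D\in\overline{I^n}$, a contradiction.

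So each $x_iD$ is a form of degree $nd$ in $\overline{I^n}$. Its homogeneous equation of integral dependence has coefficients in $k[f]$. It also lies in $k(f)$, because $x_iD/f_1^n$ has degree zero. Since $k[f]$ is normal, $x_iD=G_i(f)$ for a form $G_i$ of degree $n$. Then $G_ig_j=G_jg_i$ for all $i,j$. As the $g_i$ are coprime, $n\geqslant\delta$.
\end{proof}

Thus Theorem \ref{AssTh} contains the classical bound $\delta\leqslant d^{r-2}$ (see \cite{BCW}). The usual example for that bound shows that our threshold cannot be lowered.

\begin{thm}\label{HomSharp}
For all $r\geqslant\ell\geqslant2$ and $d\geqslant1$, there is an ideal $I\subset R$ generated by forms of degree $d$ such that $\ell(I)=\ell$,
\[
\dst(I)=\asta(I)=d^{\ell-2},
\]
and $\depth R/\overline{I^n}>r-\ell$ for $1\leqslant n<d^{\ell-2}$.
\end{thm}

\begin{proof}
Adjoining a variable commutes with integral closure, keeps $\ell$ and both indices, and raises every depth by one. So we may take $r=\ell$. Let
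\[
f_1=x_1^d,\qquad f_2=x_1^{d-1}x_2,\qquad f_j=x_1^{d-1}x_j-x_{j-1}^d\quad(3\leqslant j\leqslant\ell).
\]
Put $X_j=x_j/x_1$ and $y_j=f_j/f_1$. Then $X_2=y_2$ and $X_j=y_j+X_{j-1}^d$. So the $f_j$ define a Cremona map, and $X_\ell$ is a polynomial of degree $d^{\ell-2}$ in the $y_j$. By (\ref{EDelta}), $\delta\geqslant d^{\ell-2}$. Now apply Lemma \ref{Cremona} and Theorem \ref{AssTh}.
\end{proof}

Let $M(\ell,d)$ be the maximum of $\dst(I)$ over all monomial ideals, in any number of variables, with $\ell(I)=\ell$ and $d(I)=d$. Put
\[
J(\ell,d)=1+(d-1)+\cdots+(d-1)^{\ell-2}.
\]

\begin{thm}\label{MonSharp}
For $\ell\geqslant3$ and $d\geqslant2$,
\[
J(\ell,d)\leqslant M(\ell,d)\leqslant\min\bigl\{d^{\ell-2},\ \ell(\ell-1)d(d-1)^{\ell-3}\bigr\}.
\]
Consequently $M(3,d)=d$, and
\[
\lim_{d\to\infty}\frac{M(\ell,d)}{d^{\ell-2}}=1,\qquad\lim_{\ell\to\infty}M(\ell,d)^{1/\ell}=d-1.
\]
\end{thm}

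\begin{proof}
The upper bound follows from Theorem \ref{Main}. For the lower bound we use Johnson's map \cite[Example 2]{J}, given by $f_1=x_1^d$ and $f_j=x_{j-1}^{d-1}x_j$ for $2\leqslant j\leqslant\ell$. In the notation of the previous proof, $X_2=y_2$ and $X_j=y_jX_{j-1}^{1-d}$. So this is a Cremona map, and
\[
\frac{x_\ell}{x_{\ell-1}}=y_\ell\prod_{j=2}^{\ell-1}y_j^{-d(1-d)^{\ell-1-j}}.
\]
If $\ell$ is even, the positive exponents add up to $J(\ell,d)$. If $\ell$ is odd, the negative ones add up to $-J(\ell,d)$. Hence $\delta\geqslant J(\ell,d)$ by (\ref{EDelta}), and Lemma \ref{Cremona} applies.
\end{proof}

Johnson suggested that $\delta\leqslant J(\ell,d)$ for every monomial Cremona map of degree $d$ of $\Pset^{\ell-1}$. This bound is false, and so is the equality $M(\ell,d)=J(\ell,d)$.

\begin{thm}\label{Counter}
The monomials
\[
x_1^{47},\quad x_1^3x_2^{31}x_3^{13},\quad x_2^{45}x_5^2,\quad x_3^{46}x_4,\quad x_4^8x_5^{39}
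\]
define a Cremona map of $\Pset^4$ with $\delta\geqslant100727>99499=J(5,47)$. Moreover, for an infinite sequence of degrees $d$ there are monomial Cremona maps of $\Pset^4$ of degree $d$ with
\[
\delta\geqslant J(5,d)+(1-o(1))d^2.
\]
In each case $M(5,d)\geqslant\delta$.
\end{thm}

\begin{proof}
Put $q=d-1$. Suppose that positive integers $a,b,c,s,t$ satisfy
\begin{equation}\label{EDio}
a+b+c=s+t=d,\qquad 2qsa-(q-1)tb=1.
\end{equation}
Consider the following monomials of degree $d$, which have no common factor:
\[
f_1=x_1^d,\quad f_2=x_1^cx_2^ax_3^b,\quad f_3=x_2^{q-1}x_5^2,\quad f_4=x_3^qx_4,\quad f_5=x_4^sx_5^t.
\]
Their exponent matrix has determinant $d\,(2qsa-(q-1)tb)=d$. So their exponents generate the lattice of all vectors in $\Zset^5$ whose coordinate sum is divisible by $d$. Each $x_i/x_1$ is therefore a Laurent monomial of degree zero in the $f_j$, and the $f_j$ define a Cremona map. Comparing exponents with the help of (\ref{EDio}), we find
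\[
\frac{x_4}{x_5}=\frac{f_2^{\,dq(q-1)}\,f_5^{\,2aq+b(q-1)}}{f_1^{\,cq(q-1)}\,f_3^{\,adq}\,f_4^{\,bd(q-1)}}.
\]
By (\ref{EDelta}),
\begin{equation}\label{ELow}
\delta\geqslant q^3-q+2aq+b(q-1).
\end{equation}
For $d=47$ take $(a,b,c,s,t)=(31,13,3,8,39)$. The last equation in (\ref{EDio}) reads $22816-22815=1$, and (\ref{ELow}) gives $\delta\geqslant100727$.

This solution is the case $p=5$ of the following family. For odd $p\geqslant5$, put
\[
s=p^2-3p-2,\qquad m=2s-p,\qquad y=4s-4p+7,
\]
so that $s$ is even, $m$ is odd and $m^2+3m-2=sy$. Define the integers
\[
t=\frac{m(s-1)+1}{2},\qquad d=s+t,\qquad a=\frac{m^2+2m-y}{4},\qquad b=m+2.
\]
Substitution gives
\[
tb=qm+1,\qquad 2sa=(q-1)m+1,\qquad c:=d-a-b=\frac{m(p-4)+1}{4}.
\]
Hence $a,b,c,s,t$ are positive and satisfy (\ref{EDio}). As $p\to\infty$ we have $d\sim p^4$ and $b+c=O(p^3)$, so $a\sim d$. Then (\ref{ELow}) gives $\delta\geqslant q^3+(2-o(1))q^2$, while $J(5,d)=q^3+q^2+q+1$.

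The last assertion follows from Lemma \ref{Cremona}.
\end{proof}

\noindent{\it Remark}. For $\ell\geqslant4$ the exact value of $M(\ell,d)$ remains open. The two bounds in Theorem \ref{MonSharp} differ by a factor of at most $\min\{e^{\ell/(d-1)},\,2\ell^2\}$. We do not know whether $M(\ell,d)/J(\ell,d)$ is bounded by an absolute constant.

\end{document}
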